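\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal{X}}

\title{Forward estimation for hidden Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{X_n\}$ be a function of a stationary Markov chain with finitely many states. Nothing else is known about the chain, not even the number of its states. The forward estimation problem asks for an estimate of the conditional distribution of $X_{n+1}$ given $X_0,\dots,X_n$ whose error tends to zero almost surely. Ryabko showed that this is impossible when countably many states are allowed. We solve the problem for finitely many states, with no assumption of positivity, mixing or identifiability. The error of our estimator is almost surely $O(n^{-1/2}\log^2 n)$, and a comparison with a forecast based on recurrence times keeps it $L_2$ consistent for every stationary process on the same alphabet. We also prove that the conditional entropies of every hidden Markov process, and of every stationary process of finite rank, converge exponentially fast to the entropy rate. For the larger class of finite rank processes, strongly consistent estimation is shown to be impossible at all times but possible along recurrence times.
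\end{abstract}

\section{Introduction}

Let $\{X_n\}$ be a stationary time series with values in a finite alphabet and with unknown distribution. An observer who has seen $X_0,\dots,X_n$ would like to know the conditional distribution of $X_{n+1}$. Cover \cite{Cover} asked whether it can be estimated with an error that tends to zero almost surely. Bailey \cite{Bailey} showed that no estimator does this for all ergodic processes. Ryabko \cite{Ryabko} gave a simpler proof, in which the counterexample is a function of a Markov chain with countably many states. (Cf.\ also \cite{GMY}.)

On the positive side, the problem can be solved for Markov chains of unknown finite order. More generally, Morvai and Weiss \cite{MW05} solved it for processes whose conditional distribution is a continuous function of the infinite past. For certain finitarily Markovian processes they also obtained rates along stopping times of density one \cite{MW21}.

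Between these results lie the hidden Markov processes, that is, the functions of Markov chains with \emph{finitely} many states. If all transition probabilities are positive, then the conditional distribution is continuous and \cite{MW05} applies. In general it can be discontinuous everywhere. Bounds on the \emph{expected} error are available for the whole class \cite{HJW}, but they allow large errors to occur infinitely often. To our knowledge, Cover's question has remained open for this class.

A related question is how much of the past matters. Birch \cite{Birch} proved in 1962, under positivity conditions, that the entropy of a symbol given the $k$ preceding ones converges exponentially fast to the entropy rate. Exponential loss of memory has since been proved under mixing conditions \cite{AZ,LM}, for unifilar models \cite{TC}, for path-mergeable models \cite{Travers}, and under an observability condition \cite{GMR}. See \cite{Travers} for the history of the problem. As far as we know, the general case has been open as well.

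We answer both questions in the affirmative. Two further results, Theorems~\ref{weak} and~\ref{intermittent}, use the idea behind the intermittent estimator of Morvai and Weiss \cite{MW04}. If the origin of time is moved to the next recurrence of the current block, the distribution of the process does not change. Hence the martingale convergence theorem, which concerns a fixed origin, controls the symbols that follow successive recurrences. Almost sure convergence is obtained in \cite{MW04} from a continuity assumption, which hidden Markov processes need not satisfy. We show that, for these processes, martingale convergence forces its own rate to be exponential. Here we use a submultiplicative quantity taken from the study of quantum trajectories \cite{BFPP}.

Recurrences give no information when the relevant block appears for the first time. To estimate at such times too, we fit a hidden Markov model, and we let the recurrence forecast decide whether the model is to be trusted. For a hidden Markov process the model is eventually always trusted. For other processes the recurrences keep the estimator consistent in $L_2$. Finally, we show that in the slightly larger class of finite rank processes some times must be skipped, and that the scheme of \cite{MW04} then succeeds without any continuity assumption.

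\section{Definition of the Estimator and Main Results}

Fix a finite alphabet $\X$ with $|\X|\ge2$. All processes are stationary and are taken to be two-sided. Write $X_m^n=(X_m,\dots,X_n)$. For words $v,w$ put $p(w)=P(X_1^{|w|}=w)$ and $p(v|w)=p(wv)/p(w)$. The empty word has probability one. Distributions on $\X$ are compared in the $\ell_1$ norm $\|\cdot\|$, and $\delta_a$ is the point mass at $a$. Logarithms are natural. Put
$$
e_n=P(X_{n+1}=\cdot\,|X_{-\infty}^n),\qquad
\beta(k)=E\|p(\cdot|X_{-k+1}^0)-e_0\|.
$$
By the martingale convergence theorem, $\beta(k)\to0$ for every stationary process.

\begin{definition}
The process $\{X_n\}$ is \emph{hidden Markov} if $X_n=\varphi(Z_n)$, where $\{Z_n\}$ is a stationary Markov chain on a finite set. The \emph{rank} of a process is the dimension of the linear span of the functions $v\mapsto p(uv)$, as $u$ runs over all words.
\end{definition}

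The chain may be reducible or periodic. Noisy observations of a finite chain are included, since the observation can be made part of the state.

By a \emph{model with $s$ states} we mean $\theta=(\pi,(M_a)_{a\in\X})$, where $\pi$ is a probability row vector of length $s$ and the $M_a$ are nonnegative $s\times s$ matrices whose sum is stochastic. Let $\Theta_s$ be the set of these models, and put
\begin{equation}\label{model}
p_\theta(a_1\dots a_k)=\pi M_{a_1}\cdots M_{a_k}\mathbf 1 .
\end{equation}
A hidden Markov process has $p=p_\theta$, where $\pi$ is the distribution of $Z_0$ and $M_a(z,z')=P(Z_1=z',X_1=a|Z_0=z)$. In particular it has finite rank \cite{Gilbert}. The converse is false \cite{FR}.

\begin{example}[cf.\ \cite{Furstenberg}]
Let the $Y_n$ be independent, with $P(Y_n=1)=2/3$ and $P(Y_n=-1)=1/3$. Then $X_n=Y_{n-1}Y_n$ is hidden Markov. The products $X_0X_{-1}\cdots X_{-j+1}=Y_0Y_{-j}$ have averages tending to $Y_0/3$, so the infinite past determines $Y_0$. Thus $e_0(1)$ is $2/3$ or $1/3$ according to the sign of $Y_0$. Both signs have positive probability given any finite part of the past. Therefore $e_0$ is not continuous on any set of probability one, and the pointwise theorems of \cite{MW04,MW05} do not apply.
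\end{example}

We now define the estimator. At time $n$ put $N=\lfloor n/2\rfloor$ and
$$
k_N=\lceil\log\log N\rceil,\qquad m_N=\lceil(\log N)^{5/4}\rceil,\qquad
\epsilon_N=N^{-1/2}(\log N)^{3/4}.
$$
For each time $t$ we form two forecasts from the window $X_{t-N+1}^t$.

\medskip\noindent
\emph{The recurrence forecast.} Write $k=k_N$. Let $\tau_1>\dots>\tau_k$ be the $k$ largest times $\tau<t$ with $X_{\tau-k+1}^{\tau}=X_{t-k+1}^t$. If $t-\tau_k\le k^2|\X|^k$, put
$$
R_{N,t}=\frac1k\sum_{j=1}^k\delta_{X_{\tau_j+1}} .
$$
Otherwise let $R_{N,t}$ be uniform. This forecast depends only on the last $L_N=k^2|\X|^k+k$ symbols. (Forecasts of this kind were introduced in \cite{MYA}.)

\medskip\noindent
\emph{The model forecast.} Lemma~\ref{list} below provides a list of compact sets of models $K_1,K_2,\dots$, which depends only on the alphabet. Let $\hat p_{N,t}(w)$ be the relative frequency of $w$ among the blocks of length $|w|$ in the window. Call $\theta$ \emph{admissible} if
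$$
|p_\theta(w)-\hat p_{N,t}(w)|\le\epsilon_N\quad\text{for all $w$ with }1\le|w|\le k_N .
$$
Take the first of the sets $K_1,\dots,K_N$ that contains an admissible model. Choose such a model $\hat\theta$ from it by any fixed rule that depends only on the contents of the window. (Selecting the first closed set that fits the data is a familiar device, cf.\ \cite{DP}.) Put
$$
Q_{N,t}(a)=\frac{p_{\hat\theta}(wa)}{p_{\hat\theta}(w)},\qquad\text{where } w=X_{t-m_N+1}^t .
$$
If there is no such model, or if the denominator vanishes, let $Q_{N,t}$ be uniform.

\medskip\noindent
\emph{The estimator.} The model is used if it has recently agreed with the recurrences:
\begin{equation}\label{estimator}
g_n=\begin{cases}
Q_{N,n}&\text{if }\ \displaystyle\frac1N\sum_{t=n-N+1}^n\|Q_{N,t}-R_{N,t}\|\le k_N^{-1/4},\\[2mm]
R_{N,n}&\text{otherwise.}
\end{cases}
\end{equation}
For the finitely many $n$ with $N<3$ or $\max(L_N,m_N)>N$, let $g_n$ be uniform. Then $g_n$ is a function of $X_0^n$. We make no claim about the cost of computing it.

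\medskip
The first theorem solves the forward estimation problem for hidden Markov processes.

\begin{theorem}\label{forward}
Let $\{X_n\}$ be a hidden Markov process. Then the estimator (\ref{estimator}) satisfies
$$
\|g_n-P(X_{n+1}=\cdot\,|X_0^n)\|=O\left(\frac{\log^2n}{\sqrt n}\right)\quad\text{almost surely.}
$$
\end{theorem}

Up to the logarithmic factor, this is the rate at which the bias of a coin can be learned. The user need not be sure that the process is hidden Markov, since the same estimator is weakly consistent in all cases.

\begin{theorem}\label{weak}
Let $\{X_n\}$ be any stationary process with values in $\X$. Then
$$
\lim_{n\to\infty}E\|g_n-P(X_{n+1}=\cdot\,|X_0^n)\|^2=0 .
$$
\end{theorem}

The proof of Theorem~\ref{forward} rests on the following bound, which takes the place of continuity.

\begin{theorem}\label{forget}
Let $\{X_n\}$ be a stationary process of finite rank. Then there are $C<\infty$ and $\rho<1$ such that $\beta(k)\le C\rho^k$ for all $k$.
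\end{theorem}

Entropy is a H\"older continuous function of exponent $1/2$ on the distributions on $\X$. By Jensen's inequality, $H(X_1|X_{-k+1}^0)-H(X_1|X_{-\infty}^0)$ is therefore $O(\beta(k)^{1/2})$. This answers the second question of the introduction.

\begin{corollary}
For every hidden Markov process, and more generally for every stationary process of finite rank, $H(X_1|X_{-k+1}^0)$ converges exponentially fast to the entropy rate.
\end{corollary}

A process of finite rank is described by finitely many real parameters, and by Theorem~\ref{forget} it forgets its past quickly. One might expect these two properties to be enough for forward estimation. They are not.

\begin{theorem}\label{negative}
Let $|\X|=4$. For every sequence of estimators $f_n(X_0^n)$ there is a stationary and ergodic process of rank at most $7$ such that, with positive probability,
$$
\limsup_{n\to\infty}\|f_n-P(X_{n+1}=\cdot\,|X_0^n)\|\ge\frac14 .
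$$
\end{theorem}

For this class one has to estimate intermittently. Given positive integers $l_1,l_2,\dots$, consider the recurrence times of \cite{MW04}, namely $\zeta_0=0$ and
\begin{equation}\label{zeta}
\zeta_j=\min\{t>\zeta_{j-1}:\ X_{t-l_j+1}^t=X_{\zeta_{j-1}-l_j+1}^{\zeta_{j-1}}\}.
\end{equation}
If $l_j\le j$ for all $j$, these are stopping times of the observed sequence $X_0,X_1,\dots$.

\begin{theorem}\label{intermittent}
Let $\{X_n\}$ be a stationary process of finite rank. Assume that $l_j\le j$ and $l_j/\log j\to\infty$. Then
$$
\Big\|\frac1k\sum_{j=0}^{k-1}\delta_{X_{\zeta_j+1}}-P(X_{\zeta_k+1}=\cdot\,|X_0^{\zeta_k})\Big\|
=O\left(\sqrt{\frac{\log k}{k}}\right)\quad\text{almost surely.}
$$
\end{theorem}

\section{Auxiliary Results}

The first assertion of the next lemma is Lemma~1 of \cite{MW04}. We include the argument because we also need it for constant block lengths.

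\begin{lemma}\label{shift}
Let $\{X_n\}$ be stationary and let $l_1,l_2,\dots$ be arbitrary. For every $j$, the process $\{X_{\zeta_j+n}\}_{n=-\infty}^\infty$ has the same distribution as $\{X_n\}_{n=-\infty}^\infty$. Moreover $E(\zeta_j-\zeta_{j-1})\le|\X|^{l_j}$.
\end{lemma}

\begin{proof}
By induction it is enough to treat $j=1$. Let $-\xi$ be the last negative time at which the block $X_{-l_1+1}^0$ ends. By Poincar\'e's recurrence theorem, $\zeta_1$ and $\xi$ are almost surely finite. The shift by $t$ carries the event $\{\zeta_1=t\}$ onto $\{\xi=t\}$. Hence for a measurable set $F$ of sequences,
$$
P(\{X_{\zeta_1+n}\}\in F)=\sum_{t\ge1}P(\{X_n\}\in F,\ \xi=t)=P(\{X_n\}\in F).
$$
By Kac's lemma, $E(\zeta_1;\,X_{-l_1+1}^0=w)\le1$ for each word $w$ of length $l_1$. Summing over $w$ gives the second assertion.
\end{proof}

Each $\zeta_j$ is a stopping time for the filtration $\mathcal F_t=\sigma(X_{-\infty}^t)$, and $\zeta_j+1\le\zeta_{j+1}$. Consequently the vectors
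\begin{equation}\label{gamma}
\Gamma_j=\delta_{X_{\zeta_j+1}}-e_{\zeta_j}
\end{equation}
are bounded martingale differences. The Euclidean norm of each has second moment at most one.

\begin{lemma}\label{recurrence}
For every stationary process, with $k=k_N$,
$$
E\|R_{N,t}-e_t\|\le2\beta(k)+\sqrt{|\X|/k}+2/k .
$$
\end{lemma}

\begin{proof}
Take $l_j=k$ for all $j$. By stationarity and Lemma~\ref{shift}, we may evaluate the error at the time $\zeta_k$ instead of $t$. The $k$ previous occurrences of the current block are then $\zeta_0,\dots,\zeta_{k-1}$. By Markov's inequality, $P(\zeta_k>k^2|\X|^k)\le1/k$, and this event contributes at most $2/k$. Outside it, with $w=X_{-k+1}^0$,
$$
R_{N,\zeta_k}-e_{\zeta_k}=\frac1k\sum_{j=0}^{k-1}\Gamma_j
+\frac1k\sum_{j=0}^{k-1}\big(e_{\zeta_j}-p(\cdot|w)\big)+\big(p(\cdot|w)-e_{\zeta_k}\big).
$$
By orthogonality, the first term has expected norm at most $\sqrt{|\X|/k}$. The block $w$ ends at every $\zeta_j$, so Lemma~\ref{shift} gives $E\|e_{\zeta_j}-p(\cdot|w)\|=\beta(k)$ for every $j$.
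\end{proof}

Next we construct the list of models. Recall the following classical fact (cf.\ \cite{BK,Gilbert}).
\begin{equation}\label{equiv}
\text{If $\theta\in\Theta_s$, $\theta'\in\Theta_{s'}$ and $p_\theta(w)=p_{\theta'}(w)$ for $|w|\le s+s'$, then $p_\theta=p_{\theta'}$.}
\end{equation}
To see it, write $M_w$ for the product of the matrices along $w$. The spans of the vectors $(M_w\mathbf 1,M'_w\mathbf 1)$, $|w|\le k$, increase with $k$ inside $\mathbb R^{s+s'}$, and they stay constant once two consecutive ones agree. So they have stabilized by $k=s+s'$, and $(\pi,-\pi')$ annihilates all of them.

\begin{lemma}\label{list}
There are nonempty compact sets $K_i\subset\Theta_{s_i}$ and constants $c_i$, $i\ge1$, with the following properties.
\begin{enumerate}
\item[(a)] For every model $\theta$ there are $i$ and $\theta'\in K_i$ with $p_{\theta'}=p_\theta$.
\item[(b)] If $\theta,\theta'\in K_i$ and $|p_\theta(v)-p_{\theta'}(v)|\le\epsilon$ for all $|v|\le2s_i$, then for every word $w$,
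$$
p_\theta(w)\le p_{\theta'}(w)\exp\big(c_i(|w|+1)\epsilon\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use two standard facts about semialgebraic sets \cite[Chapters 6 and 7]{Dries}. First, a semialgebraic map has a semialgebraic right inverse on its image. Second, given a semialgebraic map and finitely many semialgebraic subsets of its domain, the domain has a finite partition into locally closed cells such that each given subset is a union of cells, and on each cell the map is the restriction of a $C^1$ map defined on an open set.

Fix $s$. The set $\Theta_s$ is semialgebraic, and the map $F(\theta)=(p_\theta(v))_{|v|\le2s}$ is polynomial. Let $G:F(\Theta_s)\to\Theta_s$ be a semialgebraic right inverse of $F$. Partition $F(\Theta_s)$ into cells as above, so that on each cell $G$ is $C^1$ and every coordinate of $G$ is either identically zero or everywhere positive. Write each cell as a countable union of nonempty compact sets $A$. The list consists of all the sets $G(A)$, for all $s$.

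By (\ref{equiv}), the models $\theta$ and $G(F(\theta))$ give the same probabilities to all words. This proves (a).

On $A$, the logarithms of the positive coordinates of $G$ are locally Lipschitz. Since $A$ is compact, they are Lipschitz for the maximum norm, with some constant $c_i$. Under the hypothesis of (b), each coordinate of $\theta$ is thus at most $e^{c_i\epsilon}$ times the same coordinate of $\theta'$. By (\ref{model}), $p_\theta(w)$ is a sum of products of $|w|+1$ coordinates, all nonnegative. This proves (b).
\end{proof}

The last step is where a hidden Markov model is needed and finite rank would not suffice. We shall also use a standard concentration bound.

\begin{lemma}\label{concentration}
Let $\{Z_n\}$ be a stationary irreducible Markov chain on a finite set. There is $c>0$ such that for all $1\le L\le N$, all functions $f$ of $L$ consecutive states with values in $[0,2]$, and all $\epsilon>0$,
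$$
P\Big(\Big|\frac1N\sum_{t=1}^Nf(Z_{t-L+1}^t)-Ef(Z_1^L)\Big|>\epsilon\Big)\le2\exp(-cN\epsilon^2/L^2).
$$
\end{lemma}

\begin{proof}
Put $f_t=f(Z_{t-L+1}^t)-Ef(Z_1^L)$ and $S=\sum_{t=1}^Nf_t$. Let $\Pi$ be the transition matrix. The function $h(z)=E(f_L|Z_1=z)$ has mean zero and $|h|\le2$. By irreducibility, $h=(I-\Pi)\psi$ with $\psi$ bounded by a constant depending only on the chain.

Condition on $Z_{2-L}^i$, where $2-L\le i\le N$. The terms $f_t$ with $t\le i$ are then known, and there are fewer than $L$ terms with $i<t<i+L$. Each later term has conditional mean $\Pi^{t-L+1-i}h(Z_i)$, and the sum of these means telescopes. Hence
$$
E(S|Z_{2-L}^i)=\sum_{1\le t\le i}f_t+O(L).
$$
So $S$ is a sum of at most $2N$ martingale differences of size $O(L)$, and Azuma's inequality \cite{Azuma} applies.
\end{proof}

\section{Proof of Theorem~\ref{forget}}

\begin{proof}
Let $d$ be the rank. Choose words $u_1,\dots,u_d$ and $v_1,\dots,v_d$ for which the matrix $B=(p(u_iv_j))_{i,j}$ is invertible. For a word $w$ put
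$$
B_w=(p(u_iwv_j))_{i,j},\qquad A_w=B_wB^{-1}.
$$
Let $\alpha(x)$ be the row vector $(p(xv_j))_jB^{-1}$, and let $\gamma(y)$ be the column vector $(p(u_iy))_i$. The function $y\mapsto p(xy)$ is a linear combination of the functions $y\mapsto p(u_iy)$. Substituting $y=v_1,\dots,v_d$ identifies the coefficients, and we get $p(xy)=\alpha(x)\gamma(y)$. Taking $x=u_iw$ gives $\gamma(wy)=A_w\gamma(y)$. It follows that
\begin{equation}\label{representation}
A_{ww'}=A_wA_{w'},\qquad p(xwy)=\alpha(x)A_w\gamma(y).
\end{equation}

Let $\wedge^2A$ denote the matrix of $2\times2$ minors of $A$, taken to be zero if $d=1$. By the Cauchy--Binet formula, $\wedge^2(AA')=(\wedge^2A)(\wedge^2A')$. Following \cite{BFPP}, we consider
$$
\Phi(k)=\sum_{|w|=k}\|\wedge^2A_w\|_{\rm op}^{1/2}.
$$
By (\ref{representation}),
\begin{equation}\label{submult}
\Phi(k+l)\le\Phi(k)\Phi(l).
\end{equation}
In \cite{BFPP} the decay of the analogous quantity is derived from a purification hypothesis. For the present matrices we show that no hypothesis is needed.

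For words $u,v,w$ with $p(w)>0$, put
$$
\Delta_{u,v}(w)=\frac{p(uwv)}{p(w)}-\frac{p(uw)}{p(w)}\cdot\frac{p(wv)}{p(w)} .
$$
By stationarity the three fractions lie in $[0,1]$. If $p(w)=0$, then $B_w=0$, and we omit $w$ from the sums below. We have
\begin{equation}\label{delta}
\sum_{|w|=k}p(w)|\Delta_{u,v}(w)|=\sum_{|w|=k}p(uw)\,|p(v|uw)-p(v|w)| .
\end{equation}
The right hand side is at most $E|p(v|X_{-k-|u|+1}^0)-p(v|X_{-k+1}^0)|$. For fixed $u$ and $v$, this tends to zero by the martingale convergence theorem.

The matrix $B_w/p(w)$ has entries in $[0,1]$. It differs by $(\Delta_{u_i,v_j}(w))_{i,j}$ from a matrix of rank at most one, also with entries in $[0,1]$. So each of its $2\times2$ minors is at most $\sum_{i,j}|\Delta_{u_i,v_j}(w)|$ in absolute value. Let $C$ denote constants that depend only on the process. By Jensen's inequality,
\begin{align*}
\Phi(k)&\le C\sum_{|w|=k}p(w)\Big(\sum_{i,j}|\Delta_{u_i,v_j}(w)|\Big)^{1/2}\\
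&\le C\Big(\sum_{i,j}\sum_{|w|=k}p(w)|\Delta_{u_i,v_j}(w)|\Big)^{1/2}\longrightarrow0 .
\end{align*}
In particular $\Phi(k_0)\le1/2$ for some $k_0\ge1$. Then (\ref{submult}) gives $\Phi(k)\le C\rho^k$ with $\rho=2^{-1/k_0}$.

It remains to return from $\Phi$ to $\beta$. For letters $a,b$, the matrix
$$
\begin{pmatrix}p(w)&p(wb)\\ p(aw)&p(awb)\end{pmatrix}
$$
has determinant $p(w)^2\Delta_{a,b}(w)$. By (\ref{representation}), it is obtained from $A_w$ by multiplying on the left and on the right by matrices that do not depend on $w$. Since $|\Delta_{a,b}(w)|\le1$, the Cauchy--Binet formula yields
$$
p(w)|\Delta_{a,b}(w)|\le p(w)|\Delta_{a,b}(w)|^{1/2}\le C\|\wedge^2A_w\|_{\rm op}^{1/2}.
$$
Sum over $a$, $b$ and the words $w$ of length $k$. By (\ref{delta}),
$$
E\|p(\cdot|X_{-k}^0)-p(\cdot|X_{-k+1}^0)\|\le C\Phi(k)\le C\rho^k .
$$
These are the increments of a martingale that converges to $e_0$. Summing them from $k$ onwards gives $\beta(k)\le C\rho^k$.
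\end{proof}

We record a consequence. By stationarity, $E\|p(\cdot|X_0^n)-e_n\|=\beta(n+1)$. For a process of finite rank, the series $\sum_n n\|p(\cdot|X_0^n)-e_n\|$ therefore has finite expectation. The same reasoning applies to the last $m_N$ symbols, because $m_N/\log n\to\infty$. Thus, almost surely,
\begin{equation}\label{truncation}
\|p(\cdot|X_0^n)-e_n\|=o(1/n),\qquad \|p(\cdot|X_{n-m_N+1}^n)-e_n\|=o(1/n).
\end{equation}

\section{Proof of Theorem~\ref{forward}}

\begin{proof}
By (\ref{truncation}) it is enough to show that
\begin{equation}\label{goal}
\|g_n-e_n\|=O(n^{-1/2}\log^2n)\quad\text{almost surely.}
\end{equation}
The distribution of $\{X_n\}$ is a finite mixture of distinct ergodic distributions, each arising from an irreducible chain. By the ergodic theorem, the infinite past almost surely determines which of them is in force. Hence under each component, $e_n$ coincides almost surely with the conditional distribution computed for that component. So in proving (\ref{goal}) we may assume that the hidden chain is irreducible.

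First we study the model forecast. By Lemma~\ref{concentration}, the probability that
\begin{equation}\label{frequencies}
|\hat p_{N,t}(w)-p(w)|\le\epsilon_N\quad\text{for all $1\le|w|\le k_N$ and all $n-N<t\le n$}
\end{equation}
fails is, for large $n$ and some $c'>0$, at most
$$
2N|\X|^{k_N+1}\exp\big(-c'(\log N)^{3/2}/k_N^2\big).
$$
This is summable in $n$. Thus (\ref{frequencies}) holds eventually almost surely.

Let $i$ be the least index for which some $\theta\in K_i$ has $p_\theta=p$. It exists by Lemma~\ref{list}(a). By (\ref{equiv}) and compactness, there is $\eta>0$ such that for every $j<i$, each model in $K_j$ differs from $p$ by at least $\eta$ on some word of length at most $s_i+s_j$.

Suppose that $n$ is large and that (\ref{frequencies}) holds. Then for each $t$ with $n-N<t\le n$, the model $\theta$ is admissible, while no model in $K_1,\dots,K_{i-1}$ is. Therefore $\hat\theta\in K_i$, and $|p_{\hat\theta}(v)-p_\theta(v)|\le2\epsilon_N$ for $|v|\le2s_i$. Let $w=X_{t-m_N+1}^t$, which almost surely has positive probability. Apply Lemma~\ref{list}(b) in both directions to $w$ and to $wa$. We find that $p_{\hat\theta}(w)>0$ and
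$$
e^{-\eta_N}p(a|w)\le Q_{N,t}(a)\le e^{\eta_N}p(a|w),\qquad \eta_N=2c_i(2m_N+3)\epsilon_N .
$$
Consequently, almost surely,
\begin{equation}\label{modelerror}
\max_{n-N<t\le n}\|Q_{N,t}-p(\cdot|X_{t-m_N+1}^t)\|=O(m_N\epsilon_N)=O(n^{-1/2}\log^2n).
\end{equation}
Note that this bound holds however rare the block $w$ may be.

Next we show that the model is eventually always used. Put
$$
W_{N,t}=\|R_{N,t}-p(\cdot|X_{t-m_N+1}^t)\| .
$$
By Lemma~\ref{recurrence} and Theorem~\ref{forget},
$$
EW_{N,t}\le E\|R_{N,t}-e_t\|+\beta(m_N)=O(k_N^{-1/2}).
$$
The variable $W_{N,t}$ lies in $[0,2]$. It is a function of the last $\max(L_N,m_N)$ hidden states, and this number is bounded by a power of $\log N$. Lemma~\ref{concentration} with $\epsilon=k_N^{-1/2}$ and the Borel--Cantelli lemma give
$$
\frac1N\sum_{t=n-N+1}^nW_{N,t}=O(k_N^{-1/2})\quad\text{almost surely.}
$$
Together with (\ref{modelerror}), this shows that the average in (\ref{estimator}) is $O(k_N^{-1/2})$. So $g_n=Q_{N,n}$ eventually almost surely. Now (\ref{goal}) follows from (\ref{modelerror}) and (\ref{truncation}).
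\end{proof}

\section{Proof of Theorem~\ref{weak}}

\begin{proof}
Fix a large $n$ and write $k=k_N$. With $N$ fixed, the sequence $D_t=\|Q_{N,t}-R_{N,t}\|$ is stationary in $t$. Let $I_t$ be the indicator of the event
$$
D_{t-N+1}+\dots+D_t\le Nk^{-1/4}.
$$
On every sample path,
$$
\sum_{t=1}^ND_tI_t\le Nk^{-1/4}.
$$
Indeed, if $t$ is the last index in $\{1,\dots,N\}$ with $I_t=1$, then the left hand side is at most $D_1+\dots+D_t$, which is at most $Nk^{-1/4}$. Taking expectations and using stationarity, we obtain
$$
E\|g_n-R_{N,n}\|=E(D_nI_n)\le k^{-1/4}.
$$
Combining this with Lemma~\ref{recurrence} gives
$$
E\|g_n-p(\cdot|X_0^n)\|\le k^{-1/4}+2\beta(k)+\sqrt{|\X|/k}+2/k+\beta(n+1).
$$
The right hand side tends to zero. Since the error is bounded by $2$, it tends to zero in $L_2$ as well.
\end{proof}

\section{Proof of Theorem~\ref{negative}}

\begin{proof}
As in \cite{Ryabko}, the estimator will err at the first occurrence of a rare block. The new difficulty is that, in bounded rank, the frequencies of short words determine the process. We must arrange that they do not reveal the answer in time.

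\medskip\noindent
\emph{The processes.} Let $\X=\{+1,-1,*,\#\}$, and call a word in the letters $\pm1$ a sign word. Put $\lambda=1/4$, $\mu=1/20$ and $\kappa=\lambda\mu=1/80$. For a finite or infinite sign word $w$, let $y(w)=\sum_iw_i\mu^i$. Fix a parameter $\omega\in\{+1,-1\}^{\mathbb N}$ and put
$$
T_i(w)=\lambda^iw_i\big(y(\omega)-y(w_1^{i-1})\big).
$$
In particular
$$
T_i(\omega)=\lambda^i\Big|\sum_{l\ge i}\omega_l\mu^l\Big|\in\Big[\frac{18}{19}\kappa^i,\frac{20}{19}\kappa^i\Big].
$$
For a finite sign word $w$, let $j=j(w)$ be the length of its longest common prefix with $\omega$, and define
\begin{equation}\label{defU}
U(w)=\sum_{i\ge1}T_i(\omega)-\sum_{i=1}^{|w|}T_i(w)
=\sum_{i>j}T_i(\omega)-\sum_{i=j+1}^{|w|}T_i(w).
\end{equation}
The sum $\sum_{i>j}T_i(\omega)$ lies between $0.9\kappa^{j+1}$ and $1.1\kappa^{j+1}$. If $j<|w|$, then $-T_{j+1}(w)=T_{j+1}(\omega)$, and
$$
\sum_{i=j+2}^{|w|}|T_i(w)|\le\frac{\lambda^{j+2}}{1-\lambda}\cdot\frac{2\mu^{j+1}}{1-\mu}<0.8\,\kappa^{j+1}.
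$$
In all cases, therefore,
\begin{equation}\label{sizeU}
0.9\,\kappa^{j(w)+1}\le U(w)\le3\,\kappa^{j(w)+1}.
\end{equation}
Put $V(w)=\lambda^{|w|+1}(y(\omega)-y(w))$. For $b=\pm1$ we have the linear recursions
\begin{equation}\label{recursion}
U(wb)=U(w)-bV(w),\qquad V(wb)=\lambda V(w)-b\lambda\kappa^{|w|+1}.
\end{equation}

Define a distribution $\nu$ on blocks by
$$
\nu(w\#)=\tfrac12\,4^{-|w|}\big(1-2U(w)\big),\qquad
\nu(w{*}b\#)=\tfrac12\,4^{-|w|}\,U(wb),
$$
where $w$ runs over the finite sign words, including the empty one, and $b=\pm1$. By (\ref{sizeU}) and (\ref{recursion}), these numbers are positive and sum to one. The mean length of a block is at most $4$. Let $P_\omega$ be the stationary distribution of a concatenation of independent blocks drawn from $\nu$. It is ergodic, it regenerates at every $\#$, and $P_\omega(X_0=\#)\ge1/4$.

\medskip\noindent
\emph{The rank.} For a word $x$ without $\#$, put $\psi_x(v)=P_\omega(X_1^{|xv|}=xv\,|X_0=\#)$. Let $w$ be a sign word. By (\ref{recursion}), for each fixed $z$ the probability $\nu(wz)$ is a linear function of the vector
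$$
4^{-|w|}\big(1,\ U(w),\ V(w),\ \kappa^{|w|}\big).
$$
So the functions $\psi_w$ span at most four dimensions. A block beginning with $w{*}$ can be completed in only two ways, and a block beginning with $w{*}b$ in only one. Hence the functions $\psi_{w*}$ and $\psi_{w*b}$ add at most three dimensions. All other $\psi_x$ vanish.

For any word $u$, decompose according to the last $\#$ at or before the end of $u$. This writes $v\mapsto p(uv)$ as a pointwise convergent series of multiples of the $\psi_x$. A finite dimensional space of functions is closed under pointwise limits, so the rank is at most $7$.

\medskip\noindent
\emph{Two close parameters.} Fix $k\ge1$. Let $\omega'$ be $\omega$ with the sign $\omega_{k+1}$ reversed, and mark the corresponding objects with a prime. The implied constants below do not depend on $k$ or $\omega$.

If $j=j(w)<k$, then each term with index $i$ on the right of (\ref{defU}) changes by at most $2\lambda^i\mu^{k+1}$. Thus $|U(w)-U'(w)|=O(\lambda^j\mu^k)$, and by (\ref{sizeU}),
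$$
\big(\sqrt{U(w)}-\sqrt{U'(w)}\big)^2\le\frac{|U(w)-U'(w)|^2}{U(w)}=O(5^j\mu^{2k}).
$$
If $j(w)\ge k$, then both $U(w)$ and $U'(w)$ are $O(\kappa^k)$. The sum of $4^{-|w|}$ over the sign words with $j(w)\ge j$ is $2\cdot4^{-j}$. Since $5\mu^2/4=\kappa/4=1/320$, we get
$$
\sum_w4^{-|w|}\big(\sqrt{U(w)}-\sqrt{U'(w)}\big)^2=O(320^{-k}).
$$
As $U,U'\le3/80$, we also have $|\sqrt{1-2U}-\sqrt{1-2U'}|=O(|\sqrt U-\sqrt{U'}|)$. Summing over all blocks $z$,
\begin{equation}\label{hellinger}
h:=1-\sum_z\sqrt{\nu(z)\nu'(z)}=\frac12\sum_z\big(\sqrt{\nu(z)}-\sqrt{\nu'(z)}\big)^2=O(320^{-k}).
\end{equation}

Call a block special if it begins with $\omega_1^k{*}$. The special blocks have total probability $q=4^{-k}U(\omega_1^k)$ under $\nu$ and $q'=4^{-k}U'(\omega_1^k)$ under $\nu'$. By (\ref{sizeU}), both numbers are at least $0.9\,\kappa\,320^{-k}$.

Condition on $X_0=\#$, and let $\sigma_k$ be the time of the letter $*$ in the first special block after time $0$. The observation $X_1^{\sigma_k}$ consists of some nonspecial blocks followed by $\omega_1^k{*}$. Let $r$ be the sum of $\sqrt{\nu(z)\nu'(z)}$ over the nonspecial blocks. By the Cauchy--Schwarz inequality, $r\ge1-h-\sqrt{qq'}$. So the distributions $\Lambda,\Lambda'$ of this observation under the two parameters satisfy
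$$
\sum_x\sqrt{\Lambda(x)\Lambda'(x)}=\frac{\sqrt{qq'}}{1-r}\ge\frac{\sqrt{qq'}}{h+\sqrt{qq'}}\ge c,
$$
where $c>0$ is an absolute constant, by (\ref{hellinger}). Another application of the Cauchy--Schwarz inequality gives
\begin{equation}\label{overlap}
\sum_x\min\big(\Lambda(x),\Lambda'(x)\big)\ge c^2/2 .
\end{equation}

\medskip\noindent
\emph{The errors.} By (\ref{sizeU}), under $P_\omega$ the conditional probability at time $\sigma_k$ that the next letter is $\omega_{k+1}$ equals
$$
\frac{U(\omega_1^{k+1})}{2U(\omega_1^k)}\le\frac{3\kappa}{1.8}<\frac14 .
$$
Under $P_{\omega'}$, the same letter has conditional probability greater than $3/4$. Let $F_k$ be the event that the error of $f_{\sigma_k}$ is at least $1/4$. Whatever is observed up to time $\sigma_k$, this event occurs for at least one of the two parameters. By (\ref{overlap}),
$$
P_\omega(F_k|X_0=\#)+P_{\omega'}(F_k|X_0=\#)\ge c^2/2 .
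$$

Now let the signs $\omega_i$ be independent and fair. Then $\omega'$ has the same distribution as $\omega$, so the average of $P_\omega(F_k|X_0=\#)$ over $\omega$ is at least $c^2/4$, for every $k$. By Fatou's lemma, the average of $P_\omega(\limsup_kF_k\,|X_0=\#)$ is also at least $c^2/4$. Hence this probability is positive for some $\omega$. Since $\sigma_k>k$, the process $P_\omega$ has the required property.
\end{proof}

\section{Proof of Theorem~\ref{intermittent}}

\begin{proof}
By (\ref{zeta}), the same block $w_j$ of length $l_j$ ends at $\zeta_{j-1}$ and at $\zeta_j$. Applying Lemma~\ref{shift} at both times,
$$
E\|e_{\zeta_j}-e_{\zeta_{j-1}}\|\le E\|e_{\zeta_j}-p(\cdot|w_j)\|+E\|e_{\zeta_{j-1}}-p(\cdot|w_j)\|=2\beta(l_j).
$$
By Theorem~\ref{forget} and the assumption on $l_j$, we have $\sum_jj\beta(l_j)<\infty$. Therefore
$$
S=\sum_{j\ge1}j\,\|e_{\zeta_j}-e_{\zeta_{j-1}}\|
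$$
is almost surely finite. With the notation (\ref{gamma}),
$$
\frac1k\sum_{j=0}^{k-1}\delta_{X_{\zeta_j+1}}-e_{\zeta_k}
=\frac1k\sum_{j=0}^{k-1}\Gamma_j+\frac1k\sum_{j=0}^{k-1}(e_{\zeta_j}-e_{\zeta_k}).
$$
The first term on the right is almost surely $O(\sqrt{(\log k)/k})$, by Azuma's inequality and the Borel--Cantelli lemma. The second has norm at most $S/k$.

Finally, $\zeta_k$ is a stopping time of the observed sequence, so $P(X_{\zeta_k+1}=\cdot\,|X_0^{\zeta_k})$ is $p(\cdot|X_0^n)$ evaluated at $n=\zeta_k$. Since $\zeta_k\ge k$, it follows from (\ref{truncation}) that this differs from $e_{\zeta_k}$ by $o(1/k)$ almost surely.
\end{proof}

\end{document}
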